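\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
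\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}[1]{\langle #1\rangle}

\title{A Short Proof of Huang's Theorem on Zaremba's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's theorem that, for any finite alphabet of dimension greater than $5/6$, such as $\{1,2,3,4,5\}$, almost every integer is the denominator of many continued fractions with partial quotients in that alphabet. The proof also determines the order of magnitude of the multiplicity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History of the Problem}
Let $\cA\subset\N$ be a finite set, called the \textbf{alphabet}, and let $\delta=\delta_\cA$ be the Hausdorff dimension of the set of infinite continued fractions
\[
[a_1,a_2,\ldots]=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}},\qquad a_j\in\cA .
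\]
The \textbf{multiplicity} of $n\in\N$ is the number of reduced fractions in $(0,1)$ with denominator $n$ that can be written as $[a_1,\ldots,a_\ell]$ with all $a_j\in\cA$. Let $\fD_\cA$ be the set of integers of positive multiplicity. Let $\fA_\cA\supset\fD_\cA$ be the set of \textbf{admissible} integers, those congruent to some element of $\fD_\cA$ modulo each $q$.

\begin{conjecture}[Zaremba \cite{Zar72}]\label{conj}
For some $A$, every integer $n\ge2$ lies in $\fD_{\{1,\ldots,A\}}$.
\end{conjecture}

Zaremba proposed $A=5$. Bourgain and Kontorovich \cite{BK14} proved that $\fD_\cA$ contains almost all admissible integers once $\delta>307/312$. Frolenkov and Kan \cite{FK13} obtained a positive proportion for $\delta>5/6$. This range includes $\{1,\ldots,5\}$, whose dimension is $0.8368\ldots$ \cite{Jen04}. Huang then combined the two methods.

\begin{theorem}[Huang \cite{Hua15}]\label{thm:huang}
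If $\delta>5/6$, there are a set $\tilde\fD_\cA\subset\fD_\cA$ and a constant $c=c(\cA)>0$ such that
\begin{equation}\label{eq:huang}
\frac{\#(\tilde\fD_\cA\cap[N/2,N])}{\#(\fA_\cA\cap[N/2,N])}=1+O\big(e^{-c\sqrt{\log N}}\big)
\end{equation}
as $N\to\infty$. For each fixed $\mathfrak r>0$, every element of $\tilde\fD_\cA\cap[N/2,N]$ has multiplicity $\gg N^{2\delta-1-\mathfrak r}$. The implied constants depend only on $\cA$ and $\mathfrak r$.
\end{theorem}

Within the same framework, Kan lowered the threshold to $4/5$ \cite{Kan14} and to $0.7807\ldots$ \cite{Kan16}, and reached a positive proportion at $0.7748\ldots$ \cite{Kan21}. Magee, Oh and Winter \cite{MOW19} supplied a counting theorem that gives a power saving for $\{1,\ldots,5\}$. They also report an argument of Bourgain for this refinement that avoids orbital counting; we know it only through their account. In recent preprints, Shkredov \cite{Shk26} and Zhang \cite{Zha26} establish Conjecture \ref{conj} for a large $A$, first for primes and then in general. That statement does not include Theorem \ref{thm:huang}.

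Our purpose is to give a simple proof of Theorem \ref{thm:huang}. We derive it from the following statement, in which $\varphi$ is Euler's function.

\begin{theorem}\label{thm:main}
Suppose that $\cA$ contains two consecutive integers and that $\delta>4/5$. There are $c,c_0>0$, depending only on $\cA$, such that for all but $O(Ne^{-c\sqrt{\log N}})$ integers $n\in[N/2,N]$, the multiplicity of $n$ lies between $c_0\varphi(n)n^{2\delta-2}$ and $c_0^{-1}\varphi(n)n^{2\delta-2}$.
\end{theorem}

\begin{remark}
The first hypothesis is automatic when $\delta>5/6$; see Appendix \ref{app}. The order $\varphi(n)n^{2\delta-2}$ is the one predicted by the circle method \cite{BK14,Coh16}. We recover neither Kan's lowest thresholds nor the power saving.
\end{remark}

\subsection{Theorem \ref{thm:huang}: Outline of the Proof}
The proofs in \cite{BK14,FK13,Hua15,Kan14} apply the circle method to an \emph{ensemble}, a product of about $\log\log N$ specially constructed sets of matrices. For density one, a further factor is extracted using the counting theorem of Bourgain, Gamburd and Sarnak \cite{BGS11}, which rests on renewal theory and expansion in thin groups. We use none of this, and work with all continued fractions at once. Beyond textbook facts we quote only Hensley's count and Selberg's $3/16$ theorem, both stated in \S\ref{sec:prelim}. The argument has three parts.

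\begin{enumerate}
\item No ensemble is needed. A smooth weight on the denominator survives Cauchy--Schwarz and Poisson summation, so each continued fraction can be cut wherever the minor arc at hand requires.
\item One estimate covers all minor arcs. It comes from counting rational points in a small square.
\item One lemma gives both the modular and the archimedean cancellation on the major arcs. It compares the four continued fractions obtained by letting two partial quotients take the values $b$ and $b+1$.
\end{enumerate}

Several ideas are borrowed. The bilinear treatment of the minor arcs and the use of determinants there come from \cite{BK14}. The three-piece count in Lemma \ref{lem:count} follows \cite{FK13,Hua15,Kan14}, and the exponent $4/5$ is Kan's. Freezing blocks of letters to factor a sum, as in Proposition \ref{prop:decay}, is a variant of the decoupling of Bourgain, Kontorovich and Magee \cite{BKM15}; we keep the complex phases. The cross ratio in Lemma \ref{lem:block} is an explicit form of the non-integrability used by Dolgopyat \cite{Dol98} and Naud \cite{Nau05}.

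Throughout, $N$ is large, $A=\max\cA$, and $e(x)=e^{2\pi ix}$. Implied constants depend only on $\cA$ unless a subscript says otherwise. A \textbf{word} is a finite, possibly empty, sequence $w=a_1\cdots a_\ell$ in $\cA$. Write $|w|=\ell$ and $[w]=[a_1,\ldots,a_\ell]$, and let $\ct w$ be the reduced denominator of $[w]$. The empty word has $[w]=0$ and $\ct w=1$. Put
\[
R(n)=\#\{w:\ct w=n\}.
\]
A rational number has at most two expansions, so the multiplicity of $n\ge2$ is between $R(n)/2$ and $R(n)$.

Fix a smooth $f:\R\to[0,1]$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$, and set
\[
S_N(\theta)=\sum_w f(\ct w/N)\,e(\theta\ct w).
\]
Let $\cQ=e^{\alpha\sqrt{\log N}}$, with $\alpha=\alpha(\cA)>0$ chosen in \S\ref{sec:major}. The major arcs are
\[
\fM=\{a/q+\beta:\ (a,q)=1,\ 1\le q<\cQ,\ |\beta|<\cQ/N\}\subset\R/\Z .
\]
Let $\cM_N(n)$ and $\cE_N(n)$ be the integrals of $S_N(\theta)e(-n\theta)$ over $\fM$ and over its complement. Both are real by symmetry, and
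\[
R(n)=\cM_N(n)+\cE_N(n)\qquad(N/2\le n\le N).
\]
Under the hypotheses of Theorem \ref{thm:main}, which stay in force until the appendix, we prove the following.

\begin{theorem}\label{thm:major}
We have $\cM_N(n)\asymp\varphi(n)N^{2\delta-2}$ for all but $O(N\cQ^{-1/4})$ integers $n\in[N/2,N]$.
\end{theorem}

\begin{theorem}\label{thm:minor}
We have $\sum_{n\in\Z}|\cE_N(n)|^2\ll N^{4\delta-1}\cQ^{-(5\delta-4)/2}$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:huang}]
Let $\omega=(5\delta-4)/6>0$. By Theorem \ref{thm:minor}, $|\cE_N(n)|\le N^{2\delta-1}\cQ^{-\omega}$ with $O(N\cQ^{-\omega})$ exceptions. Since $\varphi(n)\gg N/\log\log N$ on $[N/2,N]$, this bound is $o(\varphi(n)N^{2\delta-2})$. Theorem \ref{thm:major} now gives Theorem \ref{thm:main}.

If $\delta>5/6$, then Theorem \ref{thm:main} applies by Lemma \ref{lem:consec}. Let $\tilde\fD_\cA$ consist of the $n\in\N$ with multiplicity at least $c_0\varphi(n)n^{2\delta-2}$. As $\tilde\fD_\cA\subset\fD_\cA\subset\fA_\cA\subset\Z$, both counts in \eqref{eq:huang} equal $N/2+O(Ne^{-c\sqrt{\log N}})$. The multiplicities in question are $\gg N^{2\delta-1}/\log\log N\gg_{\mathfrak r}N^{2\delta-1-\mathfrak r}$.
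\end{proof}

After the preliminaries in \S\ref{sec:prelim}, we prove a cancellation estimate in \S\ref{sec:cancel} and deduce Theorem \ref{thm:major} in \S\ref{sec:major}. Theorem \ref{thm:minor} is proved in \S\ref{sec:minor}, which depends only on \S\ref{sec:words}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Matrix Products}\label{sec:words}
Let $e_1,e_2$ be the standard basis of $\Z^2$. For $w=a_1\cdots a_\ell$ put
\[
\gamma_a=\begin{pmatrix}0&1\\1&a\end{pmatrix},\qquad
\gamma_w=\gamma_{a_1}\cdots\gamma_{a_\ell},\qquad
y_w=\gamma_we_2=\ct w\begin{pmatrix}[w]\\1\end{pmatrix}.
\]
The vector $y_w\in\Z^2$ is primitive, and $w\mapsto y_w$ is at most two-to-one. The transpose of $\gamma_w$ is $\gamma_{\bar w}$, where $\bar w$ is $w$ reversed. Hence
\begin{equation}\label{eq:concat}
\ct{uv}=y_{\bar u}\cdot y_v=\ct u\ct v\big(1+[\bar u][v]\big),\qquad
\ct u\ct v\le\ct{uv}\le2\ct u\ct v .
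\end{equation}
We also use the standard inequalities
\begin{equation}\label{eq:standard}
\big|[uv]-[u]\big|\le\ct u^{-2},\qquad 2^{(|w|-1)/2}\le\ct w\le(2A)^{|w|}.
\end{equation}

For $X\ge1$, let $\cP(X)$ be the set of words $u$ such that $\ct u\ge X$ and no proper prefix of $u$ has this property. Thus $\cP(1)$ contains only the empty word. Each $w$ with $\ct w\ge X$ has exactly one prefix in $\cP(X)$, and
\[
X\le\ct u\le2AX\qquad(u\in\cP(X)).
\]
In particular, if $\ct w\asymp XY$ with $X,Y\gg1$, we can \textbf{cut} $w$ as $uv$ with $\ct u\asymp X$ and $\ct v\asymp Y$. To do so, take $u\in\cP(X')$, where $X'$ is the point of $[1,\ct w]$ nearest to $X$.

\begin{theorem}[Hensley \cite{Hen89}; see {\cite[\S1.1]{BK14}}]\label{thm:hensley}
For any finite alphabet with at least two letters and all $X\ge1$, we have $\#\{w:\ct w\le X\}\asymp X^{2\delta}$.
\end{theorem}

\subsection{A Spectral Gap}
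The group $\SL_2(\Z)$ is generated by
\[
U=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad V=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\qquad\text{which satisfy}\quad\gamma_{b+1}=\gamma_bU=V\gamma_b .
\]
We use Selberg's theorem in its usual expander form.

\begin{theorem}[Selberg \cite{Sel65}; see {\cite[\S\S4.3--4.4]{Lub94}}]\label{thm:selberg}
There is an absolute constant $C$ with the following property. For every $q$ and every finite-dimensional unitary representation $\pi$ of $\SL_2(\Z/q\Z)$, each vector $\xi$ lies within $C(\|\pi(U)\xi-\xi\|+\|\pi(V)\xi-\xi\|)$ of its average over the group.
\end{theorem}

Let $\cX_q$ be the set of elements of order $q$ in $(\Z/q\Z)^2$. It has $q^2\prod_{p\mid q}(1-p^{-2})\asymp q^2$ elements, and $\SL_2(\Z)$ acts on it transitively. For $q\ge2$, let $\rho_q$ be the permutation action of $\mathrm{GL}_2(\Z)$ on the space $\cH_q\subset\ell^2(\cX_q)$ of functions with sum zero.

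\begin{lemma}\label{lem:gap}
For all $q\ge2$, all unit vectors $\xi\in\cH_q$ and all $z,z'\in\C$ of modulus one,
\[
\|\rho_q(U)\xi-z\xi\|+\|\rho_q(V)\xi-z'\xi\|\gg1 .
\]
\end{lemma}

\begin{proof}
Call the left side $\eta$, and let $\Pi$ be the orthogonal projection onto $\C\xi$. Conjugation by $\rho_q(U)$ or $\rho_q(V)$ moves $\Pi$ by at most $2\eta$ in Hilbert--Schmidt norm. By Theorem \ref{thm:selberg}, $\Pi$ is within $4C\eta$ of the average $\Pi'$ of its conjugates under $\SL_2(\Z/q\Z)$.

Suppose $4C\eta<1/2$. Then $\Pi'$ has an eigenvalue greater than $1/2$. This eigenvalue is simple, since $\Pi'$ is positive semidefinite of trace one. So $\SL_2(\Z)$ acts by scalars on a corresponding eigenfunction $\xi'$, and by transitivity $\xi'$ vanishes nowhere. As $U$ fixes $e_1$ and $V$ fixes $e_2$, both act by the scalar $1$. Hence $\xi'$ is a nonzero constant, which is impossible in $\cH_q$.
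\end{proof}

\section{Cancellation in Sums over Words}\label{sec:cancel}

Fix $b$ with $b,b+1\in\cA$, and let $0<\eps\le1$. Call a pair $(\rho,t)$, with $t\in\R$, \textbf{oscillating} if either
\begin{enumerate}
\item[(i)] $\rho=\rho_q$ for some $q\ge2$, or
\item[(ii)] $\rho$ is the trivial one-dimensional representation and $|t|\ge\eps$.
\end{enumerate}
In this section $k\ge8$ is an integer and $(\rho,t)$ is an oscillating pair with $|t|\le2^{k/2}$. We first gain a constant factor from one block of $k$ letters.

\begin{lemma}\label{lem:block}
There is $\kappa=\kappa(\cA,\eps)\in(0,1)$ such that, for all words $s,s'$, we have in operator norm
\[
\Big\|\sum_{|w|=k}\ct{sws'}^{-2\delta+it}\rho(\gamma_w)\Big\|\le(1-\kappa)\sum_{|w|=k}\ct{sws'}^{-2\delta}.
\]
\end{lemma}

\begin{proof}
Put $X=1$ in case (i) and $X=\sqrt{2+|t|}$ in case (ii). By \eqref{eq:standard}, every word of length $k-2$ has denominator at least $X$. So each $w$ of length $k$ is uniquely $aua'v$ with $a,a'\in\cA$ and $u\in\cP(X)$. Group the terms according to $(u,v)$. In a group, the $|\cA|^2$ weights $\ct{sws'}^{-2\delta}$ are comparable by \eqref{eq:concat}. It therefore suffices to gain a constant factor on the four terms with $a=b+j$, $a'=b+l$ and $j,l\in\{0,1\}$. For these, write $d_{jl}=\ct{sws'}$ and note that
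\[
\gamma_w=\gamma_b\,(U^j\gamma_uV^l)\,\gamma_b\gamma_v .
\]
The outer factors act unitarily and do not depend on $j,l$. A convex combination of unit vectors satisfies
\[
\Big\|\sum_m p_m\xi_m\Big\|^2=1-\sum_{m<m'}p_mp_{m'}\|\xi_m-\xi_{m'}\|^2 .
\]
So we need only show, for each unit vector $\xi$, that two of the four vectors $\xi_{jl}=d_{jl}^{it}\rho(U^j\gamma_uV^l)\xi$ are at distance $\gg\eps$.

In case (i) the word $u$ is empty, and Lemma \ref{lem:gap} gives $\|\xi_{10}-\xi_{00}\|+\|\xi_{01}-\xi_{00}\|\gg1$.

In case (ii), write $d_{jl}=xU^j\gamma_uV^ly$. Here the row vector $x=e_2^{\mathsf T}\gamma_s\gamma_b$ has first entry $\ct s$, and the column vector $y=\gamma_b\gamma_{vs'}e_2$ has first entry $\ct{vs'}$. The matrix with rows $x,xU$ has determinant $\ct s^2$, and the matrix with columns $y,Vy$ has determinant $\ct{vs'}^2$. Thus
\[
|d_{00}d_{11}-d_{01}d_{10}|=\ct s^2\ct{vs'}^2 .
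\]
By \eqref{eq:concat}, $1\le d_{jl}/(\ct s\,X\,\ct{vs'})\ll1$. So $r=d_{00}d_{11}/(d_{01}d_{10})$ satisfies $X^{-2}\ll|r-1|\le X^{-2}\le1/2$. As $X^2=2+|t|$, we get $\eps\ll|t\log r|\le2$. Therefore
\[
\eps\ll|r^{it}-1|\le|\xi_{00}-\xi_{01}|+|\xi_{11}-\xi_{10}| .\qedhere
\]
\end{proof}

Blocks that are far apart barely interact, so these gains multiply.

\begin{proposition}\label{prop:decay}
For every $\ell\ge2k^2$,
\[
\Big\|\sum_{|w|=\ell}\ct w^{-2\delta+it}\rho(\gamma_w)\Big\|\ll\big((1-\kappa)^k+k2^{-k/2}\big)\sum_{|w|=\ell}\ct w^{-2\delta}.
\]
\end{proposition}

\begin{proof}
If $|s|=k$, then \eqref{eq:concat} and \eqref{eq:standard} give, for all words $u,v$,
\begin{equation}\label{eq:buffer}
\frac{\ct{usv}\ct s}{\ct{us}\ct{sv}}=\frac{1+[\bar u][sv]}{1+[\bar u][s]}=1+O(2^{-k}).
\end{equation}
Write $w=s_0w_1s_1\cdots w_ks_k$, where every piece except possibly $s_k$ has length $k$. Applying \eqref{eq:buffer} at $s_1,\ldots,s_{k-1}$ gives
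\[
\ct w=e^{O(k2^{-k})}\lambda(w),\qquad
\lambda(w)=\prod_{j=1}^{k}\ct{s_{j-1}w_js_j}\Big/\prod_{j=1}^{k-1}\ct{s_j}.
\]
Since $|t|\le2^{k/2}$, replacing $\ct w^{-2\delta+it}$ by $\lambda(w)^{-2\delta+it}$ changes each term by $O(k2^{-k/2}\ct w^{-2\delta})$. Now fix $s_0,\ldots,s_k$. Up to a scalar, the sum of $\lambda(w)^{-2\delta+it}\rho(\gamma_w)$ over $w_1,\ldots,w_k$ is a product of $k$ operators as in Lemma \ref{lem:block}, interlaced with the unitary operators $\rho(\gamma_{s_j})$. Its norm is therefore at most $(1-\kappa)^k\sum_{w_1,\ldots,w_k}\lambda(w)^{-2\delta}$. Summing over the $s_j$ and using $\lambda(w)\asymp\ct w$ completes the proof.
\end{proof}

\section{Main Term Analysis: Proof of Theorem \ref{thm:major}}\label{sec:major}

\subsection{The Archimedean Component}
Let $\cW$ be the set of words with
\[
\frac{\log N}{2\log(2A)}\le|w|\le4\log N .
\]
By \eqref{eq:standard}, it contains every word with $\sqrt N\le\ct w\le2N$. Let $\sigma$ be the measure on $\R$ obtained by placing mass $\ct w^{-2\delta}$ at $\tau_w=\log(\ct w/N)$ for each $w\in\cW$. By Theorem \ref{thm:hensley}, there is a constant $D=D(\cA)$ such that
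\begin{equation}\label{eq:sigma}
\sup_x\sigma([x,x+1])\ll1,\qquad\sigma(\R)\ll\log N,\qquad\sigma([-D,0])\gg1 .
\end{equation}
Apply Proposition \ref{prop:decay} to each length in $\cW$, with the largest $k$ such that $2k^2\le\log N/(2\log(2A))$. For $|t|>2^{k/2}$, use the trivial bound $\sigma(\R)$ instead. Since $k\asymp\sqrt{\log N}$, there is $c_1=c_1(\cA,\eps)>0$ such that every oscillating pair satisfies
\begin{equation}\label{eq:decay}
\Big\|\sum_{w\in\cW}\ct w^{-2\delta}e^{it\tau_w}\rho(\gamma_w)\Big\|\ll_\eps(1+|t|)^{1/2}\eta_N,\qquad\eta_N=e^{-c_1\sqrt{\log N}}.
\end{equation}
For $h\in C_c^\infty(\R)$, put $\hat h(t)=\int h(x)e^{itx}dx$ and $\|h\|_*=\int(|h|+|h''|)$. Then $\hat h(t)\ll\|h\|_*/(1+t^2)$, so
\begin{equation}\label{eq:hhat}
\int|\hat h(t)|(1+|t|)^{1/2}dt\ll\|h\|_* .
\end{equation}

\begin{lemma}\label{lem:arch}
For a suitable $\eps=\eps(\cA)$, there is a smooth real function $g=g_N$ with $g,g',g''\ll1$ on $\R$ and $g\gg1$ on $[-1,0]$, such that for all $h\in C_c^\infty(\R)$,
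\begin{equation}\label{eq:arch}
\int h\,d\sigma=\int h(x)g(x)\,dx+O_\eps(\|h\|_*\eta_N).
\end{equation}
\end{lemma}

\begin{proof}
Fix a real even Schwartz function $\psi$ with $\hat\psi=1$ on $[-1,1]$, and let $g(x)=\int\eps\psi(\eps(x-y))\,d\sigma(y)$. The two integrals in \eqref{eq:arch} differ by
\[
\frac1{2\pi}\int\hat h(-t)\big(1-\hat\psi(t/\eps)\big)\hat\sigma(t)\,dt .
\]
The integrand vanishes for $|t|\le\eps$, so \eqref{eq:arch} follows from \eqref{eq:hhat} and case (ii) of \eqref{eq:decay}.

The first bound in \eqref{eq:sigma} gives $g^{(j)}\ll\eps^j$ for $j=0,1,2$, with constants independent of $\eps$. Fix a nonnegative $h_0\in C_c^\infty(\R)$ equal to $1$ on $[-D,0]$. For $x\in[-1,0]$, the bound $g'\ll\eps$ and \eqref{eq:arch} give
\[
g(x)\int h_0=\int h_0g+O(\eps)\ge\sigma([-D,0])-O(\eps)-O_\eps(\eta_N).
\]
By \eqref{eq:sigma}, this is $\gg1$ if $\eps$ is small in terms of $\cA$ and $N$ is large.
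\end{proof}

Fix this $\eps$, and with it $c_1$. In the definition of $\cQ$ take $\alpha=c_1/7$, so that $\eta_N=\cQ^{-7}$. The function
\[
\varpi(x)=x^{2\delta-1}f(x)g(\log x)
\]
is supported in $[1/4,2]$. It satisfies $\varpi,\varpi''\ll1$ everywhere and $\varpi\asymp1$ on $[1/2,1]$.

\subsection{The Modular Component}
Let $\mu$ be the M\"obius function, and put $\nu(q)=\mu(q)/|\cX_q|$.

\begin{proposition}\label{prop:split}
For $(a,q)=1$, $q<\cQ$ and $|\beta|<\cQ/N$,
\[
N^{-2\delta}S_N\Big(\frac aq+\beta\Big)=\nu(q)\int\varpi(x)e(\beta Nx)\,dx+O(\cQ^{-4}).
\]
\end{proposition}

\begin{proof}
By M\"obius inversion,
\[
\sum_{y\in\cX_q}e(ay_2/q)=\sum_{d\mid q}\mu(d)\sum_{y\in(d\Z/q\Z)^2}e(ay_2/q)=\mu(q).
\]
So $F(y)=e(ay_2/q)-\nu(q)$ has sum zero on $\cX_q$, and $\ell^2$-norm at most $q$. Let $h(x)=e^{2\delta x}f(e^x)e(\beta Ne^x)$. Then $\|h\|_*\ll\cQ^2$, and
\[
N^{-2\delta}S_N\Big(\frac aq+\beta\Big)=\nu(q)\int h\,d\sigma+\sum_{w\in\cW}\ct w^{-2\delta}h(\tau_w)F(\gamma_we_2).
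\]
Lemma \ref{lem:arch} evaluates the first term, because $\int hg=\int\varpi(x)e(\beta Nx)\,dx$.

The second term vanishes if $q=1$. If $q\ge2$, let $\xi$ be the projection to $\cH_q$ of the unit mass at $e_2$. Then $F(\gamma e_2)=\sum_yF(y)(\rho_q(\gamma)\xi)(y)$. Expand $h$ by Fourier inversion, and apply \eqref{eq:hhat} and case (i) of \eqref{eq:decay}. This bounds the second term by $O(q\|h\|_*\eta_N)=O(\cQ^{-4})$.
\end{proof}

\subsection{The Size of the Main Term}

\begin{proof}[Proof of Theorem \ref{thm:major}]
The major arcs are disjoint and have total length $O(\cQ^3/N)$. By Proposition \ref{prop:split},
\[
N^{1-2\delta}\cM_N(n)=\fS_\cQ(n)\int_{-\cQ}^{\cQ}\int\varpi(x)\,e\big(t(x-n/N)\big)\,dx\,dt+O(\cQ^{-1}),
\]
where $\fS_\cQ(n)=\sum_{q<\cQ}\nu(q)c_q(n)$ and $c_q$ is the Ramanujan sum. Since $\varpi''\ll1$, the double integral equals $\varpi(n/N)+O(\cQ^{-1})$. Trivially $\fS_\cQ(n)\ll\log\cQ$, so
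\begin{equation}\label{eq:mainterm}
N^{1-2\delta}\cM_N(n)=\fS_\cQ(n)\varpi(n/N)+O(\cQ^{-1/2}).
\end{equation}
As $|c_q(n)|\le(q,n)$, the full singular series converges absolutely, and
\[
\fS(n)=\sum_{q\ge1}\nu(q)c_q(n)=\prod_{p\nmid n}\Big(1+\frac1{p^2-1}\Big)\prod_{p\mid n}\Big(1-\frac1{p+1}\Big)=\zeta(2)\frac{\varphi(n)}n .
\]
Moreover,
\[
\sum_{n\le N}|\fS(n)-\fS_\cQ(n)|\ll\sum_{q\ge\cQ}q^{-2}\sum_{n\le N}(q,n)\le N\sum_{q\ge\cQ}q^{-2}\sum_{d\mid q}1\ll N\cQ^{-1/2}.
\]
Hence $|\fS(n)-\fS_\cQ(n)|\le\cQ^{-1/4}$ for all but $O(N\cQ^{-1/4})$ integers $n\le N$. On $[N/2,N]$ we have $\varpi(n/N)\asymp1$ and $\cQ^{-1/4}=o(\varphi(n)/n)$, so the theorem follows from \eqref{eq:mainterm}.
\end{proof}

\section{Error Term Analysis: Proof of Theorem \ref{thm:minor}}\label{sec:minor}

\subsection{Setup}
Let $Q,K\ge1$ be powers of two with $T:=KQ\le\sqrt N$, and put
\[
W=W_{Q,K}=\{a/q+\beta:\ (a,q)=1,\ Q\le q<2Q,\ K\le\max(1,N|\beta|)<2K\}\subset\R/\Z .
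\]
To estimate $S_N$ on $W$ we cut each word at scale $M$, where
\[
M=36\min(T^2,N^{3/4}),\qquad L=N/M\gg\sqrt T .
\]
Let $\cV=\{v:L/(16A)\le\ct v\le2L\}$. By \eqref{eq:concat}, each word with $N/4\le\ct w\le2N$ is uniquely $uv$ with $u\in\cP(M)$ and $v\in\cV$. This gives the exact formula
\begin{equation}\label{eq:bilinear}
S_N(\theta)=\sum_{u\in\cP(M)}\sum_{v\in\cV}f(y_{\bar u}\cdot y_v/N)\,e(\theta\,y_{\bar u}\cdot y_v).
\end{equation}
Below, $|\cdot|$ is the sup norm on $\R^2$, and $\cB$ ranges over squares of side $1/M$ parallel to the axes. Define
\[
\Delta=\sup_\cB\sum_{v\in\cV}\operatorname{meas}\{\theta\in W:\theta y_v\in\cB+\Z^2\}.
\]

\begin{lemma}\label{lem:sieve}
We have $\int_W|S_N(\theta)|^2d\theta\ll N^{2\delta}M^2\Delta$.
\end{lemma}

\begin{proof}
Call the integral $I$. By \eqref{eq:bilinear}, $I=\sum_{u\in\cP(M)}G(y_{\bar u})$, where
\[
G(x)=\sum_{v\in\cV}\int_W\overline{S_N(\theta)}\,f(x\cdot y_v/N)\,e(\theta\,x\cdot y_v)\,d\theta .
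\]
Fix a nonnegative $\Phi\in C_c^\infty(\R^2)$ equal to $1$ on $[0,2A]^2$. The map $u\mapsto y_{\bar u}$ is at most two-to-one, and $|\cP(M)|\ll M^{2\delta}$ by Theorem \ref{thm:hensley}. By Cauchy--Schwarz,
\[
I^2\ll M^{2\delta}\sum_{x\in\Z^2}\Phi(x/M)|G(x)|^2 .
\]
Open the square, with variables $(\theta,v)$ and $(\theta',v')$. The function
\[
\Psi(x)=\Phi(x)f(x\cdot y_v/L)f(x\cdot y_{v'}/L)
\]
has support and derivatives of each order bounded uniformly in $v,v'$, because $|y_v|,|y_{v'}|\le2L$. By Poisson summation, the sum over $x$ is
\[
\sum_{x\in\Z^2}\Psi(x/M)\,e\big(x\cdot(\theta y_v-\theta'y_{v'})\big)\ll M^2\sum_{m\in\Z^2}\big(1+M|\theta y_v-\theta'y_{v'}-m|\big)^{-3}.
\]
Fix $(\theta,v)$, and tile the plane by squares of side $1/M$. Sorting the points $\theta'y_{v'}+m$ by square shows that the right side, summed over $v'$ and integrated over $\theta'$, is $O(M^2\Delta)$. Now use $2|S_N(\theta)S_N(\theta')|\le|S_N(\theta)|^2+|S_N(\theta')|^2$ and symmetry to get
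\[
I^2\ll M^{2\delta}\cdot M^2\Delta\cdot|\cV|\,I .
\]
The lemma follows, since $|\cV|\ll L^{2\delta}$.
\end{proof}

\subsection{Rational Points in a Small Square}

\begin{lemma}\label{lem:count}
We have $\Delta\ll N^{-1}(L^2/T)^\delta$.
\end{lemma}

\begin{proof}
Fix $\cB$. Identify each $\theta\in W$ with one real number $a/q+\beta$ as in the definition of $W$. Call $(\theta,v)\in W\times\cV$ a \emph{hit} if $\theta y_v-m\in\cB$ for some $m\in\Z^2$, and attach to it the rational point
\[
P=\frac aq\,y_v-m,\qquad\text{so that}\quad P+\beta y_v\in\cB .
\]
Since $|\beta y_v|\le4K/M$, the points attached to any two hits satisfy
\begin{equation}\label{eq:close}
|P-P'|\le9K/M .
\end{equation}

\textbf{Case 1: all hits have the same point $P$.}
Since $y_v$ is primitive, $q$ is the order of $P$ modulo $\Z^2$, and $v$ determines $a$ modulo $q$. The condition $P+\beta y_v\in\cB$ confines $\beta$ to an interval of length $1/(M\ct v)\ll1/N$. It remains to show that $O((L^2/T)^\delta)$ words $v$ occur in hits.

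Any two such words satisfy
\begin{equation}\label{eq:two}
q\mid\det(y_v,y_{v'}),\qquad\big|[v]-[v']\big|\ll1/K .
\end{equation}
The first relation holds because $ay_v\equiv a'y_{v'}\pmod q$. The second is trivial if $K=1$. Otherwise $|\beta|\ge K/N$, and it follows from
\[
|\beta|\,\ct v\ct{v'}\,\big|[v]-[v']\big|=|\det(\beta y_v-\beta'y_{v'},\,y_{v'})|\le2\ct{v'}/M .
\]
As $\ct v\asymp L\gg\sqrt{KQ}$, we can cut each such word as $v=v_1v_2v_3$ with
\[
\ct{v_1}\asymp\sqrt K,\qquad\ct{v_2}\asymp L/\sqrt T,\qquad\ct{v_3}\asymp\sqrt Q .
\]
By \eqref{eq:standard} and \eqref{eq:two}, all the fractions $[v_1]$ lie in one interval of length $O(1/K)$. Distinct ones are $\gg1/K$ apart, so there are $O(1)$ choices for $v_1$. By Theorem \ref{thm:hensley} there are $O((L^2/T)^\delta)$ choices for $v_2$. If $v$ and $v'$ share $v_1$ and $v_2$, then $q$ divides $\det(y_{v_3},y_{v_3'})=\pm\det(y_v,y_{v'})$. Distinct values of $[v_3]$ are then at least $q/(\ct{v_3}\ct{v_3'})\gg1$ apart, which leaves $O(1)$ choices for $v_3$.

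\textbf{Case 2: two hits have points $P_1\ne P_2$.}
Their denominators are less than $2Q$, so $|P_1-P_2|>1/(4Q^2)$. By \eqref{eq:close}, $M<36KQ^2\le36T^2$, and hence $M=36N^{3/4}$.

Take any two hits $(\theta,v)$ and $(\theta',v')$. Since $\det(P,y_v)=-\det(m,y_v)$ is an integer, $\det(P'-P,y_v)$ lies in $\frac1{q'}\Z$. On the other hand,
\[
|\det(P'-P,y_v)|\le2\cdot\frac{9K}M\cdot2L=\frac K{36\sqrt N}\le\frac1{36Q}<\frac1{q'} .
\]
So $\det(P'-P,y_v)=0$. Taking $P'=P_1$ and $P'=P_2$, we see that $y_v$ is parallel to $P_1-P_2$. Thus all hits have the same primitive vector $y_v=y$, and at most two words occur.

The same equation now gives $\det(m-m',y)=0$, so $m-m'=jy$ with $j\in\Z$. Then $|(\theta-\theta'-j)y|\le1/M$. Hence all the $\theta$ that occur lie in an arc of length $O(1/N)$. This suffices, because $L^2\gg T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Lemmas \ref{lem:sieve} and \ref{lem:count}, with $M\le36T^2$, give
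\[
\int_{W_{Q,K}}|S_N(\theta)|^2d\theta\ll N^{4\delta-1}M^{2-2\delta}T^{-\delta}\ll N^{4\delta-1}(KQ)^{4-5\delta}.
\]
By Dirichlet's theorem, every $\theta$ equals $a/q+\beta$ with $(a,q)=1$, $q\le\sqrt N$ and $|\beta|\le1/(q\sqrt N)$. So $\theta$ lies in some $W_{Q,K}$ with $KQ\le\sqrt N$. If $\theta\notin\fM$, then also $KQ>\cQ/2$. There are $j+1$ pairs $(Q,K)$ with $KQ=2^j$, so Parseval's identity yields
\[
\sum_{n\in\Z}|\cE_N(n)|^2=\int_{\theta\notin\fM}|S_N(\theta)|^2d\theta
\ll N^{4\delta-1}\sum_{2^j>\cQ/2}(j+1)2^{-(5\delta-4)j}\ll N^{4\delta-1}\cQ^{-(5\delta-4)/2}.\qedhere
\]
\end{proof}

\appendix

\section{Absence of Local Obstructions}\label{app}

Huang \cite[Appendix B]{Hua15} conjectured that every integer is admissible when $\delta>5/6$, and reduced this to dimension estimates for arithmetic progressions. Pollicott and Vytnova \cite[\S4.7]{PV20} verified those estimates. The next lemma combines Huang's comparison with the odd numbers and the standard test-function method used in \cite{PV20}. It can be checked by hand.

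\begin{lemma}\label{lem:consec}
A finite alphabet with $\delta>5/6$ contains two consecutive integers.
\end{lemma}

\begin{proof}
Suppose not. Then the $j$th smallest letter is at least $2j-1$. Put $\Lambda(w)=\ct w(1+0.4[w])$. Since $\Lambda(aw)=\ct w(a+0.4+[w])$, we have
\[
\sum_{a\in\cA}\Lambda(aw)^{-5/3}\le H([w])\,\Lambda(w)^{-5/3},\qquad
H(x)=\sum_{a=1,3,5,\ldots}\Big(\frac{a+0.4+x}{1+0.4x}\Big)^{-5/3}.
\]
For $x\in[0,1]$, each fraction in parentheses is a positive affine function of $z=1/(1+0.4x)$. So $H$ is convex in $z$, and its maximum on $[0,1]$ is $H(0)$ or $H(1)$. By convexity again, for $t\ge0$,
\[
\sum_{a=5,7,\ldots}(a+t)^{-5/3}\le\frac12\int_{4+t}^\infty x^{-5/3}dx=\frac34(4+t)^{-2/3}.
\]
Therefore
\begin{align*}
H(0)&\le1.4^{-5/3}+3.4^{-5/3}+\tfrac34\,4.4^{-2/3}<0.571+0.131+0.280<0.99,\\
H(1)&\le1.4^{5/3}\big(2.4^{-5/3}+4.4^{-5/3}+\tfrac34\,5.4^{-2/3}\big)<1.753\,(0.233+0.085+0.244)<0.99 .
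\end{align*}
By induction, $\sum_{|w|=\ell}\Lambda(w)^{-5/3}\le0.99^\ell$. Thus $\sum_w\ct w^{-5/3}$ converges, and $\#\{w:\ct w\le X\}\ll X^{5/3}$. Theorem \ref{thm:hensley} gives $\delta\le5/6$, a contradiction.
\end{proof}

\end{document}
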